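# Exponential ergodicity for SPDEs without the range condition, and a sharp threshold for the noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goldys and Maslowski proved $V$-uniform ergodicity for $dX=(AX+F(X))dt+Q^{1/2}dW$, with computable constants that are uniform in the drift, when $F$ takes values in the range of $Q^{1/2}$. We remove this range condition for parabolic equations. Let $e^{-\varphi(\lambda)}$ be the smallest noise amplitude on the modes of $-A$ with eigenvalue at most $\lambda$. We prove explicit and uniform $V$-ergodicity, and the strong Feller property, whenever $\int^\infty\varphi(\lambda)\lambda^{-2}d\lambda<\infty$. This covers the 2D Navier–Stokes equations with spatially analytic noise. For diagonal noise the condition is also necessary. If it fails, an arbitrarily small smooth drift makes two transition probabilities mutually singular at all times.

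## 1. Previous results and what is new

The main theorem of Goldys and Maslowski [GM06, Theorem 6.3] gives
$$|P_tf(x)-\mu(f)|\le M(1+|x|_E)e^{-\omega t}\qquad\text{for }|f|\le 1+|\cdot|_E,$$
where $M$ and $\omega$ are computable and uniform over a class of drifts. It assumes a Lyapunov bound, the strong Feller property of the linear equation, and two further conditions:

* **(R)** $F=Q^{1/2}G$, with $G$ continuous and of polynomial growth.
* **(HS)** $\int_0^1\|Q_t^{-1/2}S_tQ^{1/2}\|_{HS}\,dt<\infty$, where $S_t=e^{tA}$ and $Q_t=\int_0^tS_rQS_r^*dr$.

The authors identify (R) as the limitation of their method. It excludes the Burgers and Navier–Stokes equations, and they note that their approach to those equations in [GM05] gives neither explicit nor uniform constants.

To describe other work, let $\lambda_k$ be the eigenvalues of $-A$ and $\sigma_k$ the corresponding noise amplitudes.

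* For a general bounded drift, the classical condition for the strong Feller property is $\int_0^1\|Q_t^{-1/2}S_t\|dt<\infty$ [CG95, Ku13]. For $\sigma_k=\lambda_k^{-\gamma}$ this means $\gamma<1/2$.
* For Navier–Stokes and reaction–diffusion equations, the strong Feller property or convergence in total variation is known when the high-mode amplitudes obey power laws matched to the regularity of the nonlinearity [FM95, Fe97, EH01, GM05]. The time-shifted Girsanov method [MS05] and its recent extension [CHT25] also work with power laws.
* For much more degenerate noise, exponential mixing is known in weaker, Wasserstein-type distances, through the asymptotic strong Feller property [HM08, LXZ26]. Theorem 2 below shows that such mixing does not imply convergence in total variation.

**What is new.** Theorem 1 contains [GM06, Theorem 6.3], with different explicit constants. It drops (HS) and the continuity and growth assumptions on $G$. More importantly, it allows a locally Lipschitz drift that satisfies no range condition and may lose derivatives. The noise may decay as fast as $\sigma_k=\exp(-\lambda_k/\log^p\lambda_k)$ with $p>1$. Theorem 2 shows that the condition on the noise is exact, and Proposition 3 shows that the form of the rate is essentially optimal. I know of no earlier total variation result for this class of drifts under superpolynomially decaying noise, even a qualitative one, and of no earlier necessary and sufficient condition.

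**Sources of the method.** Raising a frequency cutoff over a summable sequence of time intervals is the Lebeau–Robbiano strategy [LR95]. Logarithmic refinements for linear problems appear in [DM12], and feedback versions in [CN17, Xi20]. Absorbing a feedback into the noise by Girsanov's theorem follows [EMS01, ATW06]. For another recent use of control theory for the strong Feller property, see [LX26]. Section 5 is the argument of [HM11], with the constants tracked.

## 2. Setting and results

Let $(H,|\cdot|)$ be a separable Hilbert space and $W$ a cylindrical Wiener process on $H$. Let $Q\ge0$ be bounded and symmetric, and let $A$ generate a $C_0$-semigroup $S_t$. Let $E$ be a separable Banach space, continuously and densely embedded in $H$. As in [GM06], we assume:

**(H)** $S_t$ restricts to a $C_0$-semigroup on $E$, and $Z_t=\int_0^tS_{t-r}Q^{1/2}dW_r$ is well defined and has $E$-continuous paths.

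Write $\|\psi\|_\infty=\sup_{t\le1}|\psi_t|_E$, and put
$$m=\sup_{t\le1}\|S_t\|_{E\to E},\qquad z=(\mathbb E\|Z\|_\infty^2)^{1/2}.$$
By Fernique's theorem, $z<\infty$. We study
$$dX=\big(AX+B(X)+Q^{1/2}G(X)\big)dt+Q^{1/2}dW.\tag{1}$$
The map $G:E\to H$ is Borel, with $|G(x)|\le K(\rho)<\infty$ for $|x|_E\le\rho$. We assume that one of the following cases holds.

**Case I.** $B=0$, and $\operatorname{im}S_t\subset\operatorname{im}Q_t^{1/2}$ for all $t>0$. Put $\gamma_t=\|Q_t^{-1/2}S_t\|_{E\to H}$.

**Case II.** $\Lambda=-A$ is self-adjoint and nonnegative. Let $H_s$, $s\in\mathbb R$, be the scale with norms $|x|_s=|(1+\Lambda)^sx|$, and let $\Pi_\lambda=\mathbf 1_{[0,\lambda]}(\Lambda)$. We require three things.

* For some $s\ge0$, $\alpha\in[0,1)$ and $c\ge1$, we have $H_s\subset E\subset H_{s-\alpha}$, and both embeddings have norm at most $c$.
* On each ball $\{|x|_E\le\rho\}$, the map $B:E\to H_{s-\alpha}$ is bounded by $L(\rho)$ and is $L(\rho)$-Lipschitz. We take $L(\rho)\ge c$.
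* $\Pi_\lambda H\subset\operatorname{im}Q^{1/2}$ and $\|Q^{-1/2}\Pi_\lambda\|\le e^{\varphi(\lambda)}$ for all $\lambda$, where $\varphi\ge0$ is nondecreasing and
$$\int_1^\infty\frac{\varphi(\lambda)}{\lambda^2}\,d\lambda<\infty.\tag{N}$$

The operators $Q$ and $A$ need not commute.

Let the state space $\mathbb X$ be $E$ or $H$, and let $P_t(x,\cdot)$ be a jointly measurable Markov transition function on $\mathbb X$. We assume that for each $x\in E$ these measures are the time marginals of an $E$-continuous mild solution of (1) started at $x$, on some stochastic basis. The Lyapunov assumption is:

**(V)** There are a Borel function $V:\mathbb X\to[0,\infty)$ and constants $k_0,k_2\ge1$ and $k_1,k_3>0$ such that
$$P_tV\le k_0e^{-k_1t}V+k_2,\qquad \int_0^1\!\!\int|y|_E\,P_t(x,dy)\,dt\le k_3(1+V(x)).$$

Here $|y|_E=\infty$ for $y\notin E$. Assumption (6.11) of [GM06] gives (V) with $\mathbb X=E$, $V=|\cdot|_E$ and $k_3=k_0+k_2$.

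**The constants.** Put $T=\max\{2,k_1^{-1}\log(2k_0)\}$ and $R=4k_3(1+4k_2)$. In Case I put
$$\rho=(m+z\gamma_1)R+2z+2,\qquad D=K(\rho)+\gamma_1R.$$
In Case II put $\rho=3mR+2z+2$, choose $\kappa$ with
$$\kappa^{1-\alpha}\ge\frac{32cL(\rho)}{1-\alpha},\qquad\int_\kappa^\infty\frac{\varphi(\lambda)}{\lambda^2}d\lambda\le\frac1{64},$$
and put
$$D=K(\rho)+(2mR+1)\kappa e^{\varphi(\kappa)}.$$
We write $d_{TV}(\nu,\nu')=\sup_\Gamma|\nu(\Gamma)-\nu'(\Gamma)|$.

**Theorem 1.** *Assume (H), (V), and Case I or Case II. Then $(P_t)$ has a unique invariant probability measure $\mu$. For all $t\ge0$, $x\in\mathbb X$ and Borel $f$ with $|f|\le1+V$,*
$$|P_tf(x)-\mu(f)|\le M(1+V(x))e^{-\omega t},\tag{2}$$
*where*
$$\omega=\frac{e^{-D^2}}{24T},\qquad M=56k_0k_2e^{D^2}.$$
*Moreover, even without (V), the map $E\ni x\mapsto P_t(x,\cdot)$ is continuous in total variation for each $t>0$.*

The constants depend on the drift only through $k_0,\dots,k_3$, $K(\rho)$ and $L(\rho)$.

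If also $\sup_xP_1V(x)<\infty$, then (2) gives exponential convergence in total variation uniformly in $x$. Interpolating between $L^\infty(\mu)$ and $L^1(\mu)$ then gives exponential decay of $P_t-\mu$ on $L^p(\mu)$ for $1<p<\infty$. So these conclusions of [GM06, Theorems 6.4 and 7.2] extend as well.

For the converse we use the **diagonal setting**. Here $\mathbb X=E=H$, (H) holds, $G=0$, and for an orthonormal basis $(e_k)$,
$$Ae_k=-\lambda_ke_k,\qquad Q^{1/2}e_k=\sigma_ke_k,\qquad0<\lambda_1\le\lambda_2\le\dots\to\infty,\qquad\sigma_k>0.$$
Put $\varphi(\lambda)=\max_{\lambda_k\le\lambda}\log^+(1/\sigma_k)$, with $\max\emptyset=0$. No further regularity of the two sequences is assumed.

**Theorem 2.** *In the diagonal setting the following are equivalent.*

1. *Condition (N) holds.*
2. *For every bounded Lipschitz $B:H\to H$, estimate (2) holds with $V=|\cdot|$ and some $M,\omega>0$.*
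3. *For every such $B$ and every $t>0$, $P_t$ is strong Feller.*

*More precisely, suppose that (N) fails and let $\varepsilon>0$. Then there is $B:H\to H$ with these properties:*

* *$\sup|B|+\operatorname{Lip}B\le\varepsilon$.*
* *For every $\eta\in[0,1/2)$ we have $B=Q^\eta G_\eta$, where $G_\eta:H\to H$ is smooth and bounded, with bounded derivatives of all orders.*
* *There are a Borel set $\Gamma$ and points $x^N\to0$ such that $P_t(0,\Gamma)=0$ and $P_t(x^N,\Gamma)=1$ for all $t\ge0$ and all $N$.*

For example, let $\lambda_k=k^2$ and $\sigma_k=\exp(-\lambda_k/\log^p(e+\lambda_k))$. For every $p>0$ the linear equation is strong Feller and satisfies (HS). If $p>1$, no range condition is needed. If $p\le1$, the exponent $1/2$ in (R) cannot be lowered at all. For $\varepsilon<\lambda_1$ the counterexample is strictly dissipative, so it still mixes exponentially in Wasserstein distance.

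**Proposition 3.** *In the diagonal setting assume (N) and $\varphi\not\equiv0$. Let $\omega_*(L)$ be the supremum of those $\omega$ for which (2) holds, with $V=|\cdot|$ and some $M$, for every $B:H\to H$ with $\sup|B|\le L$ and $\operatorname{Lip}B\le L$. There is $C=C(A,Q)$ such that, for all large $L$,*
$$\exp\big(-CL^6e^{2\varphi(32L)}\big)\le\omega_*(L)\le2\exp\big(-\tfrac{\lambda_1}8e^{2\varphi(L/2)}\big).$$
*In particular, if $\varphi(\lambda)\asymp\lambda^a$ with $0<a<1$, then $\log\log(1/\omega_*(L))\asymp L^a$.*

## 3. Steering a difference of solutions to zero

### Preliminaries

For $v\in L^2(0,1;H)$ let $\mathcal Lv(t)=\int_0^tS_{t-r}Q^{1/2}v_r\,dr$. For deterministic $v$ we have $\mathcal Lv=\mathbb E[Z\int_0^1\langle v,dW\rangle]$, a Bochner integral in $C([0,1];E)$. Hence
$$\|\mathcal Lv\|_\infty\le z\|v\|_{L^2}.\tag{3}$$

Now let $v$ be progressively measurable, with $\|v\|_{L^2}\le d$ almost surely for a constant $d$. Define $\mathbb P'=\mathcal E\,\mathbb P$, where $\mathcal E=\exp(-\int_0^1\langle v,dW\rangle-\frac12\|v\|_{L^2}^2)$. By Girsanov's theorem, $Z+\mathcal Lv$ has under $\mathbb P'$ the law that $Z$ has under $\mathbb P$. Since $\mathbb E\mathcal E^2\le e^{d^2}$, the Cauchy–Schwarz inequality gives, for every event $\Omega_0$,
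$$\mathbb P'(\Omega_0)^2\le e^{d^2}\mathbb P(\Omega_0),\qquad|\mathbb P'(\Omega_0)-\mathbb P(\Omega_0)|\le(e^{d^2}-1)^{1/2}.\tag{4}$$

In Sections 3 and 4, $F$ denotes $0$ in Case I and a globally Lipschitz map $E\to H_{s-\alpha}$ in Case II. For $x\in E$ and $\psi\in C([0,1];E)$, the equation
$$\xi_t=S_tx+\int_0^tS_{t-r}F(\xi_r)dr+\psi_t$$
has a unique $E$-continuous solution $\Phi_F(x,\psi)$, and uniqueness holds on every initial subinterval. The solution depends continuously and non-anticipatively on $\psi$. This is the usual contraction argument, since $\|S_t\|_{H_{s-\alpha}\to H_s}\le Ct^{-\alpha}$ for $t\le1$.

### The steering lemma

**Lemma 4.** *Let $0<\theta\le1$. In Case II, let $\ell\ge2c/\theta$ be a Lipschitz constant of $F$, and let $\kappa$ satisfy*
$$\kappa^{1-\alpha}\ge\frac{16c\ell}{1-\alpha},\qquad\int_\kappa^\infty\frac{\varphi(\lambda)}{\lambda^2}d\lambda\le\frac\theta{64}.\tag{5}$$
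*Let $x\in E$, and let $\xi$ be an adapted $E$-continuous process. Then there are an adapted $E$-continuous $h$ and a progressively measurable $u$ on $[0,\theta]$ such that*
$$h_t=S_tx+\int_0^tS_{t-r}\big[F(\xi_r)-F(\xi_r-h_r)\big]dr-\mathcal Lu(t),\qquad h_\theta=0,\tag{6}$$
*and, pathwise,*
$$\sup_{t\le\theta}|h_t|_E\le C_1|x|_E,\qquad\|u\|_{L^2}\le C_2|x|_E.$$
*In Case I, $C_1=m+z\gamma_\theta$ and $C_2=\gamma_\theta$. In Case II, $C_1=3m$ and $C_2=2m\kappa e^{\varphi(\kappa)}$.*

The constant $C_1$ does not depend on $\ell$. This is what will allow us to treat drifts that are only locally Lipschitz.

*Proof.* **Case I.** The operator $J:u\mapsto\mathcal Lu(\theta)$ satisfies $JJ^*=Q_\theta$. So there is a deterministic $u$ with $\mathcal Lu(\theta)=S_\theta x$ and $\|u\|_{L^2}=|Q_\theta^{-1/2}S_\theta x|$. Put $h_t=S_tx-\mathcal Lu(t)$ and use (3).

**Case II.** By (5), $\kappa\ge32/\theta$.

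*Step 1: the frequency schedule.* Put $\kappa_n=2^n\kappa$, $t_0=\theta/2$, and
$$t_{n+1}-t_n=\frac4{\kappa_n}\big(\varphi(\kappa_{n+1})-\varphi(\kappa_n)+\log2\big).$$
Monotonicity gives $\varphi(\kappa_{n+1})/\kappa_n\le4\int_{\kappa_{n+1}}^{\kappa_{n+2}}\varphi(\lambda)\lambda^{-2}d\lambda$. Therefore
$$t_\infty:=\lim_n t_n\le\frac\theta2+16\int_\kappa^\infty\frac{\varphi(\lambda)}{\lambda^2}d\lambda+\frac6\kappa\le\theta.$$
Let $\bar\kappa(t)=\kappa$ on $[0,t_0)$ and $\bar\kappa(t)=\kappa_n$ on $[t_n,t_{n+1})$. Define a weight by $w=1$ on $[0,t_0]$ and $w(t)=\exp(\frac14\int_{t_0}^t\bar\kappa)$ on $[t_0,t_\infty)$. Then
$$w(t_n)=2^ne^{\varphi(\kappa_n)-\varphi(\kappa)}\to\infty.\tag{7}$$

*Step 2: the damped evolution.* For $0\le r<t<t_\infty$, define by functional calculus
$$U(t,r)=\exp\Big(-\int_r^t\max\{\Lambda,\bar\kappa(r')\}\,dr'\Big).$$
This is the evolution family of $A-(\bar\kappa(t)-\Lambda)_+$. We use three elementary bounds:

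* $\max\{\lambda,\bar\kappa\}\ge(\lambda+\bar\kappa)/2$;
* $(1+\lambda)^\alpha e^{-\lambda t/2}\le2t^{-\alpha}$ for $\lambda\ge0$ and $0<t\le1$;
* $w(t)/w(r)\le\exp(\frac14\int_r^t\bar\kappa)$.

Together they give
$$\frac{w(t)}{w(r)}\|U(t,r)\|_{H_{s-\alpha}\to H_s}\le2(t-r)^{-\alpha}e^{-\kappa(t-r)/4}.\tag{8}$$
By (5), the kernel on the right satisfies
$$\int_0^\infty2t^{-\alpha}e^{-\kappa t/4}dt\le\frac{8\kappa^{\alpha-1}}{1-\alpha}\le\frac1{2c\ell}.\tag{9}$$

*Step 3: a fixed point.* Let $g_t=(1-2t/\theta)_+S_tx$. For $y\in H_s$ put
$$N(t,y)=F(\xi_t)-F(\xi_t-g_t-y)+\tfrac2\theta\mathbf 1_{\{t<t_0\}}S_tx.$$
The map $N(t,\cdot):H_s\to H_{s-\alpha}$ is $c\ell$-Lipschitz, and
$$|N(t,0)|_{s-\alpha}\le2\ell m|x|_E\mathbf 1_{\{t<t_0\}}.$$
Consider the equation
$$\zeta_t=\int_0^tU(t,r)N(r,\zeta_r)dr$$
in the Banach space of continuous maps $\zeta:[0,t_\infty)\to H_s$ with finite norm $\sup_tw(t)|\zeta_t|_s$. By (8) and (9), the right side is a contraction with constant $1/2$. It maps $0$ to an element of norm at most $m|x|_E/c$. So there is a solution, and
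$$|\zeta_t|_s\le\frac{2m|x|_E}{c\,w(t)}.\tag{10}$$
It is adapted, because the Picard iterates are. By (7), setting $\zeta=0$ on $[t_\infty,\theta]$ extends it continuously.

Put $h=g+\zeta$. Then $h_\theta=0$ and $|h_t|_E\le3m|x|_E$.

*Step 4: the control.* Put $u_t=Q^{-1/2}(\bar\kappa(t)-\Lambda)_+\zeta_t$ for $t<t_\infty$, and $u_t=0$ afterwards. The operator $(\bar\kappa-\Lambda)_+$ has norm at most $\bar\kappa$ and range in $\Pi_{\bar\kappa}H$. By (10),
$$|u_t|\le2m|x|_E\,\frac{\bar\kappa(t)e^{\varphi(\bar\kappa(t))}}{w(t)}.$$
By (7),
$$\int_0^{t_\infty}\frac{\bar\kappa^2e^{2\varphi(\bar\kappa)}}{w^2}dt\le\frac{\kappa^2}2e^{2\varphi(\kappa)}+\sum_{n\ge0}\frac{2\kappa_ne^{2\varphi(\kappa_n)}}{w(t_n)^2}=\Big(\frac{\kappa^2}2+4\kappa\Big)e^{2\varphi(\kappa)}\le\kappa^2e^{2\varphi(\kappa)}.$$
This is the claimed bound on $u$.

It remains to check (6). For $t<t_\infty$, variation of constants gives
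$$\zeta_t=\int_0^tS_{t-r}N(r,\zeta_r)dr-\mathcal Lu(t),\qquad g_t=S_tx-\frac2\theta\int_0^{t\wedge t_0}S_{t-r}S_rx\,dr.$$
Adding these gives (6) for $t<t_\infty$. It holds at $t_\infty$ by continuity. It holds afterwards by the semigroup property, since $h$ and $u$ vanish there. ∎

## 4. A lower bound for the transition probabilities

The next estimate takes the place of the pointwise density bound in [GM06].

**Proposition 5.** *There is a measure $\nu$ on $E$ with $\nu(E)\ge3/4$ such that*
$$P_1(x,\Gamma)\ge e^{-D^2}\nu(\Gamma)^2\qquad\text{for all }|x|_E\le R\text{ and all Borel }\Gamma.$$
*Consequently,*
$$d_{TV}(P_1(x,\cdot),P_1(y,\cdot))\le1-\tfrac14e^{-D^2}\qquad\text{for }|x|_E,|y|_E\le R.\tag{11}$$

*Proof.* In Case II, let $F$ be $B$ composed with the radial retraction of $E$ onto the ball of radius $\rho$. This retraction is $2$-Lipschitz. So $F$ is bounded by $L(\rho)$ and has Lipschitz constant $\ell=2L(\rho)\ge2c$, and (5) holds with $\theta=1$. Put $F^\perp=(1-\Pi_\kappa)F$. In Case I put $F=F^\perp=0$. Define
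$$\nu(\Gamma)=\mathbb P\big(\Phi_{F^\perp}(0,Z)_1\in\Gamma,\ \|Z\|_\infty\le2z\big).$$
Chebyshev's inequality gives $\nu(E)\ge3/4$.

Let $X$ solve (1) from $x$, and let $\tau=\inf\{t:|X_t|_E\ge\rho\}$. Put
$$v_t=G(X_t)\mathbf 1_{\{t<\tau\}},\qquad\xi=\Phi_F(x,Z+\mathcal Lv).$$
By uniqueness for the deterministic equation, $X=\xi$ on $[0,\tau\wedge1]$.

Take $h$ and $u$ from Lemma 4 with $\theta=1$, and put $Y=\xi-h$. Then $Y_1=\xi_1$, and (6) gives
$$Y_t=\int_0^tS_{t-r}F(Y_r)dr+Z_t+\mathcal L(v+u)(t).$$
Put $v'_t=Q^{-1/2}\Pi_\kappa F(Y_t)$ in Case II and $v'=0$ in Case I. Then
$$Y=\Phi_{F^\perp}(0,Z'),\qquad Z'=Z+\mathcal L(v+u+v').$$
In Case II, $|v'_t|\le e^{\varphi(\kappa)}(1+\kappa)^\alpha L(\rho)\le\kappa e^{\varphi(\kappa)}$. So in both cases $\|v+u+v'\|_{L^2}\le D$.

In Case II we also have $\|S_t(1-\Pi_\kappa)\|_{H_{s-\alpha}\to H_s}\le2t^{-\alpha}e^{-\kappa t/4}$ for $t\le1$. By (9), $\|Y-Z'\|_\infty\le L(\rho)/(2\ell)\le1$. In Case I, $Y=Z'$. Thus on the event $\{\|Z'\|_\infty\le2z\}$,
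$$\|\xi\|_\infty\le2z+1+C_1R<\rho.$$
On this event $\tau>1$, and so $X_1=\xi_1=Y_1$.

Let $\mathbb P'$ be the Girsanov measure for $v+u+v'$, and let $\Omega_0=\{Y_1\in\Gamma,\ \|Z'\|_\infty\le2z\}$. By (4),
$$\nu(\Gamma)^2=\mathbb P'(\Omega_0)^2\le e^{D^2}\mathbb P(\Omega_0)\le e^{D^2}P_1(x,\Gamma).$$
Finally,
$$P_1(x,\Gamma^c)+P_1(y,\Gamma)\ge e^{-D^2}\big(\nu(\Gamma^c)^2+\nu(\Gamma)^2\big)\ge\tfrac9{32}e^{-D^2},$$
which gives (11). ∎

## 5. Proof of Theorem 1

Put $\delta=e^{-D^2}/8$ and $\beta=\delta/(2k_2)$. For $x,y\in\mathbb X$ write $\Sigma=V(x)+V(y)$.

**Overlap.** Suppose $\Sigma\le8k_2$. By (V) there is $t\le1$ with
$$\int|\cdot|_E\,d\big(P_t(x,\cdot)+P_t(y,\cdot)\big)\le k_3(2+8k_2)=R/2.$$
Both measures therefore give mass at least $1/2$ to the $E$-ball of radius $R$. So each is the average of a probability measure on that ball and another probability measure. Apply (11) to the first halves. Since $T\ge t+1$ and Markov kernels do not increase $d_{TV}$,
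$$d_{TV}(P_T(x,\cdot),P_T(y,\cdot))\le1-\delta.\tag{12}$$

**Contraction.** We have $P_TV\le V/2+k_2$. Let $|f|\le1+\beta V$.

If $\Sigma\le8k_2$, write $f=f_1+f_2$ with $|f_1|\le1$ and $|f_2|\le\beta V$. By (12),
$$|P_Tf(x)-P_Tf(y)|\le2(1-\delta)+\beta(\Sigma/2+2k_2)\le(1-\delta/2)(2+\beta\Sigma).$$
If $\Sigma>8k_2$, then $\beta\Sigma>4\delta$, and
$$|P_Tf(x)-P_Tf(y)|\le2+\tfrac34\beta\Sigma\le\frac{2+3\delta}{2+4\delta}(2+\beta\Sigma).$$
In both cases the factor is at most $q=1-\delta/3$. With $a=\sup_y[P_Tf(y)-q(1+\beta V(y))]$, it follows that $|P_Tf-a|\le q(1+\beta V)$.

By duality, $P_T$ is a $q$-contraction on the probability measures that integrate $V$, for the complete metric
$$\|\nu_1-\nu_2\|_\beta=\int(1+\beta V)\,d|\nu_1-\nu_2|.$$
Let $\mu$ be its fixed point. Each $\mu P_t$ is also a fixed point, so $\mu$ is invariant. Letting $t\to\infty$ in (V) gives $\mu(V)\le k_2$. Hence $\|\delta_x-\mu\|_\beta\le3(1+V(x))$, where $\delta_x$ is the Dirac mass at $x$.

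Now let $|f|\le1+V$ and $t=nT+r$ with $0\le r<T$. Then
$$|P_rf|\le1+k_2+k_0V\le(k_0/\beta)(1+\beta V),$$
and therefore
$$|P_tf(x)-\mu(f)|\le\frac{6k_0k_2}\delta q^n(1+V(x))\le\frac{7k_0k_2}\delta e^{-\delta t/(3T)}(1+V(x)).$$
This is (2). It implies that $\mu$ is the only invariant probability measure.

**Continuity in total variation.** Fix $R'>0$. Define $F$, $v$ and $\xi$ as in Proposition 5, but with radius $\rho'=mR'+3$.

By (3) and the boundedness of $F$, for all small $\theta$ the two drift integrals in $\xi$ have total $E$-norm at most $1$ on $[0,\theta]$. Thus, for $|x|_E\le R'$, we have $X_\theta=\xi_\theta$ unless $\sup_{t\le\theta}|Z_t|_E>1$. Let $\pi_x$ be the law of $\Phi_F(x,Z)_\theta$. By (4),
$$d_{TV}(P_\theta(x,\cdot),\pi_x)\le\mathbb P\Big(\sup_{t\le\theta}|Z_t|_E>1\Big)+\big(e^{\theta K(\rho')^2}-1\big)^{1/2}=:\epsilon(\theta),$$
and $\epsilon(\theta)\to0$ as $\theta\to0$.

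Next apply Lemma 4, with $\ell$ enlarged if necessary, to the process $\Phi_F(x,Z)$ and the initial difference $x-y$. It gives $\Phi_F(x,Z)_\theta=\Phi_F(y,Z+\mathcal Lu)_\theta$. By (4),
$$d_{TV}(\pi_x,\pi_y)\le\big(e^{C_2^2|x-y|_E^2}-1\big)^{1/2}.$$
Hence, for $|x|_E<R'$ and all small $\theta\le t$,
$$\limsup_{y\to x}d_{TV}(P_t(x,\cdot),P_t(y,\cdot))\le2\epsilon(\theta).$$
Let $\theta\to0$. ∎

## 6. Sharpness

### Proof of Theorem 2

If $B$ is bounded and Lipschitz, then (1) is well posed, and
$$\mathbb E|X_t|\le e^{-\lambda_1t}|x|+\lambda_1^{-1}\sup|B|+\Big(\frac{\operatorname{Tr}Q_1}{1-e^{-2\lambda_1}}\Big)^{1/2}.\tag{13}$$
So under (N), Theorem 1 with $s=\alpha=0$ gives statements 2 and 3. The last part of Theorem 2 contradicts both statements. It therefore remains to construct $B$ when (N) fails.

The idea is to build longer and longer chains of modes. Each mode holds the next one above its noise level. The divergence of the integral makes the accumulated delay along the chains unbounded.

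*Step 1: choosing the chains.* Put $a_k=\log^+(1/\sigma_k)$. For each integer $i\ge0$ such that some $a_k$ lies in $(2^i,2^{i+1}]$, choose such an index $k=k(i)$ with the smallest $\lambda_k$. Then
$$\varphi(\lambda)\le1+\sum_i2^{i+1}\mathbf 1_{\{\lambda\ge\lambda_{k(i)}\}}.$$
Since (N) fails, $\sum_i2^i/\lambda_{k(i)}=\infty$. Discard the $i$ with $\lambda_{k(i)}>4^i$, whose contribution is finite. The remaining modes satisfy
$$\lambda_{k(i)}\le a_{k(i)}^2,\qquad\sum_i a_{k(i)}/\lambda_{k(i)}=\infty.$$

For any integer $p\ge1$, this series still diverges along some residue class of $i$ modulo $p$. Along that class, successive values of $a_{k(i)}$ have ratio at least $2^{p-1}$.

Fix a large number $a_*$. For $j=4,5,\dots$ we can therefore choose, one after another, disjoint finite chains of these modes, relabelled $(j,0),\dots,(j,n_j)$, such that
$$a_{j,0}\ge\max\{j^2,a_*\},\qquad a_{j,n}\ge j\,a_{j,n-1},\qquad\sum_{n=0}^{n_j}\frac{a_{j,n}}{\lambda_{j,n}}\ge2j^2.\tag{14}$$
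The numbers $a_{j,n}$ lie in distinct dyadic intervals, and $\sigma_{j,n}=e^{-a_{j,n}}$.

*Step 2: the drift.* Define thresholds and levels by
$$b_{j,n}=\sigma_{j,n}^{1-1/j},\qquad y_{j,n}=\sigma_{j,n}^{1-2/j}.$$
Let $\chi:\mathbb R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[3,\infty)$. Writing $x_{j,n}=\langle x,e_{j,n}\rangle$, put
$$B(x)=\sum_{j\ge4}\sum_{n=1}^{n_j}\lambda_{j,n}\,y_{j,n}\,\chi\Big(\frac{x_{j,n-1}}{b_{j,n-1}}\Big)e_{j,n}.$$
By (14), $1/b_{j,n-1}\le e^{a_{j,n}/j}$. So the $p$-th derivative of the $(j,n)$ term of $Q^{-\eta}B$ has norm at most
$$\sup|\chi^{(p)}|\;a_{j,n}^2\exp\Big(-\Big(1-2\eta-\frac{2+p}j\Big)a_{j,n}\Big).$$
For fixed $p\ge0$ and $\eta<1/2$ these bounds are summable, because each chain is finite. This gives the stated regularity.

For $\eta=0$ and $p\le1$, every exponential factor is at most $e^{-a_{j,n}/4}$. So $\sup|B|+\operatorname{Lip}B\le\varepsilon$ once $a_*$ is large enough.

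Define
$$x^N=\sum_{j\ge N}\sum_{n=0}^{n_j}y_{j,n}e_{j,n}\quad(N\ge4),\qquad\Gamma=\{x:\ x_{j,n_j}\ge2b_{j,n_j}\text{ for all large }j\}.$$
Since $y_{j,n}\le e^{-a_{j,n}/2}$, we have $x^N\to0$ in $H$.

*Step 3: the noise stays below the thresholds.* Fix $t\ge0$, and let $W_k$ and $Z_k$ be the coordinates of $W$ and $Z$. Integration by parts gives $\sup_{[0,t]}|Z_k|\le2\sigma_k\sup_{[0,t]}|W_k|$. By Doob's inequality and (14),
$$\mathbb P\Big(\sup_{[0,t]}|Z_{j,n}|>b_{j,n}\Big)\le4te^{-2a_{j,n}/j}\le4te^{-2j^{n+1}}.$$
This is summable over $(j,n)$. So, almost surely, all sufficiently large $j$ satisfy
$$|Z_{j,n}|\le b_{j,n}\quad\text{on }[0,t],\qquad0\le n\le n_j.\tag{15}$$
Fix such a $j$, with also $j\ge\max\{N,t\}$, and drop it from the subscripts. The differences $Y_n=X_n-Z_n$ solve
$$Y_0'=-\lambda_0Y_0,\qquad Y_n'=-\lambda_nY_n+\lambda_ny_n\,\chi(X_{n-1}/b_{n-1})\quad(n\ge1).$$

*Step 4: starting from $0$.* Here $Y_0=0$. If $Y_{n-1}=0$ on $[0,t]$, then by (15) the forcing of $Y_n$ vanishes, and so $Y_n=0$ on $[0,t]$. Thus $|X_{n_j}(t)|\le b_{n_j}$. This holds for all large $j$, so $P_t(0,\Gamma)=0$.

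*Step 5: starting from $x^N$.* Put $T_{-1}=0$ and $T_n=T_{n-1}+a_n/(2j\lambda_n)$. We claim that $X_n\ge3b_n$ on $[0,T_n\wedge t]$, and argue by induction on $n$.

First, $Y_n=y_n$ on $[0,T_{n-1}\wedge t]$. For $n=0$ this is the initial condition. For $n\ge1$ it holds because, by the claim for $n-1$, the factor $\chi$ equals $1$ on that interval.

At later times the forcing is nonnegative. So up to time $T_n\wedge t$,
$$Y_n\ge y_ne^{-a_n/(2j)}=b_ne^{a_n/(2j)}\ge e^2b_n\ge4b_n.$$
Together with (15), this proves the claim.

By (14), $T_{n_j}\ge j\ge t$, so $X_{n_j}(t)\ge3b_{n_j}$. This holds for all large $j$, so $P_t(x^N,\Gamma)=1$. ∎

### Proof of Proposition 3

By (13) we may take $R\le CL^2$, with $T$ independent of $L$. For large $L$ we may take $\kappa=32L$. Then $D\le CL^3e^{\varphi(32L)}$, and Theorem 1 gives the lower bound.

For the upper bound, choose $k$ with $\lambda:=\lambda_k\le L/2$ and $\sigma:=\sigma_k=e^{-\varphi(L/2)}$. Let $f(y)=\max\{-1,\min\{2y,1\}\}$ and $B(x)=\lambda f(x_k)e_k$. This drift belongs to the class.

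The $k$-th coordinate is a reversible one-dimensional diffusion. Its invariant density is proportional to $e^{-2\Psi/\sigma^2}$, where $\Psi$ is even, $\Psi(y)=\lambda(|y|-1)^2/2$ for $|y|\ge1/2$, and $\Psi(y)\ge\lambda/8$ for $|y|\le1/2$. The function $f$ has mean zero, and its Rayleigh quotient is
$$\mathcal R=\frac{\frac{\sigma^2}2\int f'^2e^{-2\Psi/\sigma^2}}{\int f^2e^{-2\Psi/\sigma^2}}\le\frac{2\sigma^2e^{-\lambda/(4\sigma^2)}}{\sigma\sqrt{\pi/\lambda}}\le2e^{-\lambda/(8\sigma^2)}.$$
The last step uses $\sigma\le1$.

By the spectral theorem and Jensen's inequality, $\langle f,P_tf\rangle\ge\|f\|^2e^{-\mathcal Rt}$ in $L^2$ of the invariant law. Estimate (2) gives $\langle f,P_tf\rangle\le C'e^{-\omega t}$. Hence $\omega\le\mathcal R$, and the upper bound follows from $\lambda\ge\lambda_1$. ∎

## 7. Two applications

### The 2D Navier–Stokes equations

Let $\mathcal O\subset\mathbb R^2$ be a bounded smooth domain with no-slip boundary conditions, or the torus with mean-zero fields. Let $H$ be the usual space of divergence-free $L^2$ fields, and let $\Lambda$ be the Stokes operator multiplied by the viscosity. Put
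$$B(u)=f_0-\mathcal P(u\cdot\nabla)u,$$
where $\mathcal P$ is the Leray projection and $f_0\in H$. Assume that $\Lambda^{1/2}Q^{1/2}$ is Hilbert–Schmidt and that $Q$ satisfies the noise assumption of Case II.

Take $\mathbb X=H$ and $E=H_{1/2}$, so that (H) holds. We use two standard facts. The equation defines a Markov process on $H$ satisfying the Itô energy identity [KS12, §2.4]. Solutions starting in $E$ are global and $E$-continuous [GZ09].

Since $H_{1/4}\subset L^4$,
$$\Big|\int(u\cdot\nabla)v\cdot w\Big|\le|u|_{L^4}|\nabla v|_{L^2}|w|_{L^4}\le C|u|_{1/2}|v|_{1/2}|w|_{1/4}.$$
So Case II holds with $s=1/2$ and $\alpha=3/4$. The energy identity gives
$$\frac d{dt}\mathbb E|X_t|^2+\mathbb E|\Lambda^{1/2}X_t|^2\le\operatorname{Tr}Q+|f_0|^2/\lambda_1,$$
and hence (V) with $V(u)=|u|^2$.

Theorem 1 now gives exponential convergence in total variation from every initial condition in $H$, at every positive viscosity. The constants are explicit and uniform over bounded sets of forces $f_0$. Admissible amplitudes include $\sigma_k=e^{-\lambda_k^a}$ for every $a\in(0,1)$. On the torus, this noise is spatially analytic when $a\ge1/2$.

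Theorem 2 concerns the class of all Lipschitz drifts. It does not assert that (N) is necessary for this particular nonlinearity.

### The Allen–Cahn equation in dimension $d\le3$

Let $A$ be the Dirichlet Laplacian on a bounded smooth domain $\mathcal O\subset\mathbb R^d$. Take $H=L^2(\mathcal O)$, $\mathbb X=E=C_0(\mathcal O)$ and $B(u)=u-u^3$. Let $Q$ satisfy (H) and the noise assumption of Case II. Then Case II holds with $s=\alpha\in(d/4,1)$.

The semigroup is exponentially stable on $E$, so all moments of $|Z_t|_E$ are bounded in time. The drift satisfies the superlinear dissipativity condition (6.3) of [GM06]. Under these two conditions, [GM06, Proposition 6.1] gives (V) with $V=|\cdot|_E$, together with $\sup_xP_1V(x)<\infty$.

Theorem 1 therefore gives uniform exponential ergodicity and exponential decay on $L^p(\mu)$ for $1<p<\infty$.

For $d=2,3$, the theorem of [GM06] applies to no diagonal noise at all. Indeed, by Weyl's law, for small $t$,
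$$\|Q_t^{-1/2}S_tQ^{1/2}\|_{HS}^2=\sum_k\frac{2\lambda_k}{e^{2\lambda_kt}-1}\ge C^{-1}t^{-1-d/2},$$
so (HS) fails.
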